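\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lbfs}{\textsc{lbfs}}
\newcommand{\lp}[1]{\mathtt{lp}(#1)}
\newcommand{\rp}[1]{\mathtt{rp}(#1)}

\title{Recognizing Interval Graphs by Two Graph Searches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  An interval ordering of an interval graph can be found by repeated sweeps of lexicographic breadth-first search.  Corneil, Olariu, and Stewart [2009] used six sweeps, Li and Wu [2014] four, and Cao, Li, and Wu [2026] three.  We show that two are enough.  The first sweep is arbitrary.  The second breaks all its ties by one fixed ranking, obtained by sorting the vertices on three integers that are computed from the first ordering.  The algorithm runs in linear time, and it recognizes unit interval graphs as well.  A single sweep cannot do the same unless a linear number of adjacency lists are read before it starts.  We also show that the first sweep alone, followed by a local test, decides whether the input is an interval graph.  When the test fails, it leads to a minimal non-interval induced subgraph in linear time.
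\end{abstract}

\section{Introduction}\label{sec:intro}

Ten guests drop in at a tea party, each for one uninterrupted stay, and afterwards each remembers exactly whom they met.  If the stays are those of Figure~\ref{fig:example}(a), the memories define a graph on ten vertices.  The graphs that arise in this way, as intersection graphs of intervals on a line, are the \emph{interval graphs}.  To recognize them is to decide whether the memories are consistent with any schedule at all.  It is enough to recover a possible order of arrival, because a guest who met a later arrival must have met everybody who arrived in between.  Accordingly, an ordering of the vertices is an \emph{interval ordering} if $uw\in E(G)$ implies $uv\in E(G)$ whenever $u,v,w$ appear in this order.  A graph has such an ordering if and only if it is an interval graph~\cite{ramalingam}.

\begin{figure}[h]
  \centering\small
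  \begin{tikzpicture}[xscale=.95]
    \foreach \i/\l/\r/\y in {3/2/7/1, 8/1/2/2, 1/3/4/2, 5/5/5/2, 6/6/8/2,
      10/1/1/3, 4/3/3/3, 2/4/6/3, 7/7/7/3, 9/8/8/3}
      \draw[thick,|-|] (\l-.08,\y*.45) node[left,blue] {$\i$} -- (\r+.08,\y*.45);
    \draw[dashed,gray] (.5,0) -- (8.4,0);
    \foreach \x in {1,...,8} \node[gray] at (\x,-.25) {$Q_{\x}$};
    \node at (4.5,-.8) {(a)};
    \begin{scope}[shift={(12.3,0)}]
      \node[draw] (r) at (0,1.6) {$1,2,3$};
      \node[draw] (b4) at (-1.8,.8) {$4$};
      \node[draw] (b5) at (-.7,.8) {$5$};
      \node[draw] (b6) at (.4,.8) {$6$};
      \node[draw] (b8) at (1.8,.8) {$8$};
      \node[draw] (b7) at (0,0) {$7$};
      \node[draw] (b9) at (.8,0) {$9$};
      \node[draw] (b10) at (1.8,0) {$10$};
      \draw (b4)--(r)--(b5) (b6)--(r)--(b8)--(b10) (b7)--(b6)--(b9);
      \node at (0,-.8) {(b)};
    \end{scope}
  \end{tikzpicture}
  \caption{(a) An interval graph, given by its intervals.  (b) The block tree (Section~\ref{sec:prelim}) of its \lbfs{} ordering $\langle 1,2,\ldots,10\rangle$.}
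  \label{fig:example}
\end{figure}

Throughout, $n$ and $m$ are the numbers of vertices and edges.  The older recognition algorithms work with maximal cliques, which in an interval graph can be lined up so that each vertex occurs consecutively~\cite{fulkerson}.  Booth and Lueker~\cite{booth} found such an arrangement in linear time with PQ-trees.  Korte and M\"ohring~\cite{korte}, Hsu and Ma~\cite{hsu}, and Habib et al.~\cite{habib} start from lexicographic breadth-first search (\lbfs)~\cite{rose}, and then arrange the cliques using, respectively, modified PQ-trees, modular decomposition, and partition refinement.

A second line of work asks the search itself to output an interval ordering.  Each sweep breaks its ties with the help of earlier sweeps, and only the last ordering is tested.  Simon~\cite{simon} proposed the rule \lbfs$^+$, which takes the tied vertex that came last in the previous sweep, but no constant number of such sweeps is sufficient (see~\cite{corneil}).  With a further rule, Corneil et al.~\cite{corneil} obtained a six-sweep algorithm.  Li and Wu~\cite{li} brought the number down to four.  Cao~\cite{cao} gave a short proof for their algorithm and asked whether the ordering that guides its last sweep can be produced with fewer searches.  Very recently, Cao, Li, and Wu~\cite{clw} reached three sweeps.  Their algorithm is also certifying: like that of Lindzey and McConnell~\cite{lindzey}, it returns a minimal non-interval induced subgraph when it rejects.  They further ask whether two sweeps can suffice, for instance with a different rule in the final sweep, and prove that they cannot in two models with restricted access to the graph.

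We show that two sweeps do suffice.

\begin{theorem}\label{thm:main}
  Let $\sigma$ be an arbitrary \lbfs{} ordering of a connected interval graph $G$, and let $\rho=\textsc{rank}(G,\sigma)$ be the ranking defined in Figure~\ref{fig:rank}.  The \lbfs{} that breaks ties by $\rho$ produces an interval ordering of $G$.  The ranking and both sweeps take $O(n+m)$ time.
\end{theorem}

A count of sweeps means little unless one says what happens between them, since any recognition algorithm could hand the answer to a single sweep.  Here the intermediate step consists of a backward pass over $\sigma$, two maxima for each vertex, and sorting.  It performs no search and no partition refinement, and it does not arrange any cliques.  It does read adjacency lists, as does the preparation of the third sweep of Li and Wu (see~\cite[Section~5]{cao}).  This is why there is no conflict with the lower bounds of~\cite{clw}.  In their models, one of the two sweeps knows the degrees and learns a neighborhood only on visiting the vertex, and they show that it needs a linear amount of additional help.  The ranking supplies such help.  In the other direction, one sweep is not enough unless a constant fraction of the adjacency lists are read before it starts (Proposition~\ref{prop:one}).

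If the ordering itself is not required, then even the second sweep can be dropped.

\begin{theorem}\label{thm:certify}
  Given a graph $G$ and one \lbfs{} ordering of it, we can decide in $O(n+m)$ time, with no further search, whether $G$ is an interval graph.  If it is not, we can find a minimal non-interval induced subgraph in $O(n+m)$ time.
\end{theorem}

That one \lbfs{} can be followed by a linear-time decision procedure is known~\cite{korte,habib}, and so are linear-time certificates~\cite{kratsch,lindzey,clw}.  The point of Theorem~\ref{thm:certify} is the form of the test (Theorem~\ref{thm:test}): it examines each maximal clique separately, and a failure exhibits an asteroidal triple at once.  Together, the two theorems give all the outputs of the algorithm of~\cite{clw} with two sweeps in place of three.

Several ingredients are borrowed.  The tree we use is the clique tree that \lbfs{} yields on a chordal graph; see Galinier et al.~\cite{galinier} and Habib et al.~\cite{habib}.  Comparing the components around a clique separator by a dominance relation is the method of Monma and Wei~\cite{monma} for path graphs.  Lemma~\ref{lem:end} is a relative version of the known fact that the last vertex of an \lbfs{} can be placed at an end of an interval representation~\cite{simon,li}.  We prove the forms we need, and we do not rely on the structure theory of~\cite{corneil} or on the three- and four-sweep algorithms.

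\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple.  The input graph $G$ is assumed connected; otherwise we treat its components one at a time.  We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of a vertex, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$.  A vertex $v$ is \emph{simplicial} if it lies in only one maximal clique, which is then $N[v]$.  A \emph{hole} is an induced cycle of length at least four, and a graph without holes is \emph{chordal}.  Three pairwise nonadjacent vertices form an \emph{asteroidal triple} if every two are joined by a path that avoids the closed neighborhood of the third.  An interval graph has neither a hole nor an asteroidal triple~\cite{lekkerkerker}.

A \emph{clique path} is an arrangement $\langle Q_1,\ldots,Q_\ell\rangle$ of all maximal cliques in which the cliques containing any one vertex are consecutive.  A graph has a clique path if and only if it is an interval graph~\cite{fulkerson}.  We set $Q_0=Q_{\ell+1}=\emptyset$.  The cliques that meet a connected set of vertices are consecutive, and any two consecutive ones share a vertex of that set.  An ordering is \emph{consistent} with the clique path if it lists $Q_1$, then $Q_2\setminus Q_1$, then $Q_3\setminus Q_2$, and so on.  Such an ordering is an interval ordering.

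A \emph{segment} is a nonempty run $Q_a,\ldots,Q_b$ of a clique path.  Its \emph{left boundary} is $Q_{a-1}\cap Q_a$ and its \emph{right boundary} is $Q_b\cap Q_{b+1}$.  To \emph{rearrange} a segment is to permute its cliques so that the whole sequence is again a clique path.  This does not change the boundaries, which consist of the vertices occurring both in the segment and before it, respectively after it.  A segment is \emph{tied} if its left boundary is contained in all its cliques.  A tied segment stays tied when rearranged, and its initial segments are tied.

\begin{proposition}\label{prop:reverse}
  If the right boundary of a tied segment is contained in its first clique, then reversing the segment gives a clique path.
\end{proposition}
\begin{proof}
  A vertex that occurs both inside and outside the segment is in one of the boundaries, and hence in every clique of the segment.
\end{proof}

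In an \lbfs, the \emph{label} of an unvisited vertex is the set of its visited neighbors.  For two different sets $X$ and $Y$ of visited vertices, we write $X\succ Y$ if the earliest vertex in exactly one of them belongs to $X$.  This is a total order, and it extends proper containment.  The unvisited vertices with the largest label form the current \emph{snapshot}, and the search visits one of them next.  All vertices of a snapshot are visited before any other unvisited vertex.  For an ordering $\rho$ of $V(G)$, we denote by $\lbfs(G,\rho)$ the sweep that always takes the vertex of the snapshot that is first in $\rho$.  Thus \lbfs$^+$ is the case in which $\rho$ is the reversal of the previous sweep.

We fix an \lbfs{} ordering $\sigma$ and \emph{name the vertices $1,\ldots,n$ in the order of $\sigma$}.  The words ``earlier'' and ``later'' refer to this order.  Let $N^-(v)$ be the set of neighbors of $v$ that are earlier than $v$.  It is nonempty for $v>1$ because $G$ is connected.

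\begin{theorem}[The perfect elimination theorem \cite{rose}]\label{thm:peo}
  The graph $G$ is chordal if and only if $N^-(v)$ is a clique for every vertex $v$.  This condition can be tested in linear time.
\end{theorem}

For the rest of this section $G$ is chordal.  A vertex $v$ is a \emph{head} if $v=1$ or $N^-(v)\ne N^-(v-1)\cup\{v-1\}$.  Cutting $\sigma$ before every head partitions the vertices into \emph{blocks}.  For a block $B$ with head $u$, let
\[
  A_B=N^-(u)\qquad\text{and}\qquad K_B=A_B\cup B .
\]
Then $K_B=N^-(b)\cup\{b\}$ for the last vertex $b$ of $B$, so $K_B$ is a clique.  If $u>1$, the \emph{parent} of $B$ is the block that contains the last vertex of $A_B$.  This defines the \emph{block tree}, in which every block is later than its parent; see Figure~\ref{fig:example}(b).  Let $C_B$ be the union of the blocks in the subtree rooted at $B$, and let $z_B$ be the last vertex of $C_B$.  The \emph{branches} of $B$ are the sets $C_{B'}$ for the children $B'$ of $B$.  The last vertex of a branch $C$ is also written $z_C$.  Note that all of $K_B$ is earlier than all the branches of $B$.

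\begin{proposition}\label{prop:tree}
  The map $B\mapsto K_B$ is a bijection from the blocks to the maximal cliques of $G$.  Moreover, the following hold for every block $B$.
  \begin{enumerate}[(i)]
  \item If $B$ has a parent $B'$, then $A_B\subseteq K_{B'}$.
  \item The set $C_B$ is connected and $N(C_B)=A_B$.  The maximal cliques that meet $C_B$ are those of the blocks in the subtree of $B$.
  \item A vertex of $B$ is simplicial if and only if it has no neighbor in a branch of $B$.  In particular, $z_B$ is simplicial.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $b$ be the last vertex of $B$, and suppose that some $x\notin K_B$ is adjacent to all of $K_B$.  Then $x>b$.  The choice of $b$ by the search gives $N^-(b+1)\setminus\{b\}\preceq N^-(b)$, and hence $N^-(b+1)\preceq K_B$.  When $b+1$ is chosen, the label of $x$ contains $K_B$, so $N^-(b+1)\succeq K_B$.  Therefore $b+1$ is not a head, a contradiction.  Thus $K_B$ is maximal.  Conversely, a clique is contained in $K_B$ for the block $B$ of its last vertex.  Different blocks give cliques with different last vertices.

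  (i) If $p$ is the last vertex of the clique $A_B$, then $A_B\subseteq N^-(p)\cup\{p\}\subseteq K_{B'}$.

  (ii) By (i), if $a\in K_B$ and we walk from $B$ toward the root, then $a$ stays in the cliques we pass until we reach the block containing $a$.  So $K_B$ consists of vertices of $B$ and its ancestors, which gives the last assertion.  For an edge $av$ with $a<v$, the vertex $a$ is in the clique of the block of $v$.  Hence an edge leaving $C_B$ ends at a vertex of a proper ancestor of $B$, and this vertex is in $K_B\setminus B=A_B$.  Conversely, the head of $B$ is adjacent to all of $A_B$.  The set $C_B$ is connected because each block is a clique whose head has a neighbor in the parent block.

  (iii) By the same walk, a vertex of $B$ lies in a second maximal clique if and only if it lies in $A_{B'}=N(C_{B'})$ for a child $B'$ of $B$.  The block containing $z_B$ has no child.
\end{proof}

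In particular, each branch $C$ of $B$ has $N(C)\subseteq K_B$, and there are no edges between different branches.  The \emph{trace} of a vertex $v\in C$ is $N(v)\cap K_B$.  The trace of the first vertex of $C$ is $N(C)$.  We denote the trace of the last vertex by $U(C)$, so that
\[
  U(C)=N(z_C)\cap K_B\subseteq N(C).
\]
The next lemma contains what else we need to know about the first sweep.

\begin{lemma}[The trace lemma]\label{lem:trace}
  Let $B$ be a block.
  \begin{enumerate}[(i)]
  \item Let $v$ and $v'$ lie in branches of $B$.  If the trace of $v$ is larger than that of $v'$ with respect to $\succ$, then $v<v'$.  This is the case if the trace of $v$ properly contains that of $v'$, and also if $v$ is adjacent to all of $A_B$ while $v'$ is not.
  \item Let $C$ and $C'$ be branches of $B$ with $z_{C'}<z_C$.  If $N(C')\subseteq U(C)$, then $N(C)=U(C')$.
  \end{enumerate}
\end{lemma}
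\begin{proof}
  (i) Once $K_B$ has been visited, the label of a vertex in a branch consists of its trace and of some vertices later than $K_B$.  So the label of $v$ is larger than that of $v'$ for as long as both are unvisited.  For the last assertion, note that $A_B$ is an initial piece of $K_B$.

  (ii) We have $U(C')\subseteq N(C')\subseteq U(C)$, and by (i) these three sets are equal.  Suppose that $N(C)$ properly contains them.  Let $u$ and $u'$ be the first vertices of $C$ and $C'$.  By (i), $u<u'\le z_{C'}<z_C$.  At the moment $u'$ is chosen, its label is $N(C')=U(C)$, and the connected set $C$ is partly visited.  Hence some unvisited $v\in C$ has a visited neighbor in $C$.  Since $v\le z_C$, the trace of $v$ is at least $U(C)$ with respect to $\succ$, by (i).  The label of $v$ is then larger than that of $u'$, a contradiction.
\end{proof}

\section{An appetizer: deciding with one sweep}\label{sec:test}

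This section proves Theorem~\ref{thm:certify}.  It is not needed for Theorem~\ref{thm:main}, but it shows the picture behind the ranking.  If $G$ is not chordal, then Theorem~\ref{thm:peo} detects this, and a hole can be found in linear time~\cite{tarjan}.  So let $G$ be chordal.

In a clique path, every branch of a block $B$ has to go to the left or to the right of $K_B$.  On either side, the neighbors of an outer branch must pass over all the inner ones.  Let $C_1,\ldots,C_r$ be the branches of $B$, numbered so that their last vertices satisfy $z_1>\cdots>z_r$.  Put $A_j=N(C_j)$ and $U_j=U(C_j)$.  An additional index $0$, with $A_0=A_B$, stands for the direction of the parent.  We write
\[
  j\lhd k\quad\text{if}\quad 0\le j<k\le r\ \text{ and }\ A_j\subseteq U_k .
\]
Since $U_k\subseteq A_k$, this is a strict partial order on $\{0,\ldots,r\}$, which we call the \emph{order of $B$}.  For the root in Figure~\ref{fig:example}, the branches are $\{8,10\}$, $\{6,7,9\}$, $\{5\}$, and $\{4\}$, and the chains $1\lhd4$ and $0\lhd2\lhd3$ describe the two sides of $Q_4$.

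\begin{theorem}\label{thm:test}
  A connected chordal graph is an interval graph if and only if no block has three pairwise incomparable elements in its order.
\end{theorem}
\begin{proof}
  Suppose that the order of $B$ has three pairwise incomparable elements.  If $0$ is one of them, then $A_B\ne\emptyset$, so $B$ has a parent $B'$.  In that case choose $z_0\in K_{B'}\setminus K_B$ and put $C_0=\{z_0\}$.  By Proposition~\ref{prop:tree}, $z_0$ is adjacent to all of $A_0$ and to no vertex of $C_B$.  For every ordered pair $j,k$ of distinct members of the triple, there is a vertex
  \begin{equation}\label{eq:witness}
    a_{jk}\in A_j\setminus N(z_k).
  \end{equation}
  If $j<k$, this is because $j\lhd k$ fails.  If $j>k\ge1$, then $A_j\subseteq U_k$ would give $k\lhd j$ by Lemma~\ref{lem:trace}(ii).  If $k=0$, we take the last vertex of $A_j$, which is in $B$.  Now let $i,j,k$ be the three elements in any order.  The set $C_i\cup C_j\cup\{a_{ik},a_{jk}\}$ is connected, because $a_{ik},a_{jk}\in K_B$, and it avoids $N[z_k]$.  Hence $z_i,z_j,z_k$ form an asteroidal triple.

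  Conversely, suppose that no order has three pairwise incomparable elements.  We construct, from the leaves up, an arrangement $\mathcal P_B$ of the cliques in the subtree of each block $B$ such that every vertex occurs consecutively, the first clique contains $A_B$, and the last clique is $N[z_B]$.  For the root this is a clique path.

  If $B$ has no branch, take $K_B$ alone.  Otherwise let $\mathcal P_j$ be the arrangement for $C_j$.  The set $U_j$ is contained in its first and last cliques, and hence in all of them.  By Dilworth's theorem~\cite{dilworth}, $\{0,\ldots,r\}$ can be partitioned into two chains, one possibly empty.  We may assume that $0$ and $1$ are in different chains.  Indeed, if $0\lhd1$, then $0\lhd k$ for all $k\ge1$ by Lemma~\ref{lem:trace}(i), and $0$ can be moved to the other chain.  Let the chains be $0\lhd j_1\lhd\cdots\lhd j_p$ and $1=k_1\lhd\cdots\lhd k_q$.  With a bar denoting reversal, set
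  \[
    \mathcal P_B=\langle\overline{\mathcal P_{j_1}},\ldots,\overline{\mathcal P_{j_p}},\ K_B,\ \mathcal P_{k_q},\ldots,\mathcal P_{k_1}\rangle .
  \]
  A vertex of $C_j$ occurs only in $\mathcal P_j$.  A vertex of $K_B$ that occurs in $\mathcal P_j$ belongs to $A_j$.  So it is in the end of $\mathcal P_j$ that faces $K_B$, and in all the cliques of $\mathcal P_k$ whenever $j\lhd k$.  Hence every vertex occurs consecutively.  The first clique is $K_B$ or $N[z_{j_1}]$, and it contains $A_B$.  The last is $N[z_1]=N[z_B]$.
\end{proof}

\begin{lemma}\label{lem:fast}
  The condition of Theorem~\ref{thm:test} can be tested in $O(n+m)$ time, and three pairwise incomparable elements are found if it fails.
\end{lemma}
\begin{proof}
  The block tree, the vertices $z_B$, and the numbering of the branches are obtained in linear time (Section~\ref{sec:impl}).  To compute all the sets $U(C)$, we mark the neighbors of each vertex $z$ once, and filter $N(C)$ for all branches $C$ with last vertex $z$.  After $U_k$ has been marked, we test $j\lhd k$ in $O(1+|U_k|)$ time by scanning $A_j$ up to its first unmarked vertex.  Since $|U_k|$ is at most the degree of the first vertex of $C_k$, it suffices to make at most three tests for each $k$.

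  Fix a block and process $k=1,\ldots,r$.  Before step $k$, the set $D=\{0,\ldots,k-1\}$ has no three pairwise incomparable elements.  Unless $D$ is a chain, we hold an incomparable pair $\{p,q\}\subseteq D$ with the following property: every upward closed subset of $D$ that is not a chain contains $p$ and $q$.

  Let $I$ be the set of elements of $D$ that are incomparable with $k$; it is upward closed in $D$.  We test which of $k-1$, $p$, and $q$ belong to $I$.  If both $p$ and $q$ do, we report $\{p,q,k\}$.  Otherwise $I$ is a chain, so $D\cup\{k\}$ has no three pairwise incomparable elements.  If $I$ is empty, the property is preserved with no change.  If not, its top element $j$ is maximal in $D$, as is $k-1$.  Then either $j=k-1$, or $\{j,k-1\}$ is an upward closed incomparable pair and equals $\{p,q\}$.  So our tests tell whether $I$ is empty, and they identify $j$ if it is not.

  In the latter case the new pair is $\{j,k\}$.  To verify the property, let $W$ be an upward closed subset of $D\cup\{k\}$ that is not a chain.  If $W$ has an incomparable pair containing $k$, then $W$ meets $I$, and so contains $j$.  Otherwise $W$ contains $p$ and $q$.  One of them is below $k$, so $k\in W$.  One of them is equal to or comparable with $j$, which is maximal in $D$, so $j\in W$.
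\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:certify}]
  The decision is made by Theorems~\ref{thm:peo} and~\ref{thm:test} and Lemma~\ref{lem:fast}.  A hole is a minimal non-interval graph.  It remains to trim the asteroidal triple from the proof of Theorem~\ref{thm:test}.

  Let $W$ be the set of the at most six vertices in~\eqref{eq:witness}.  In each of the three sets $C_j$, start from $z_j$ and repeatedly move to the earliest neighbor in $C_j$, until the first vertex of $C_j$ is reached.  This is possible because every other vertex of $C_j$ has an earlier neighbor in $C_j$, and it gives an induced path.  The first vertex of $C_j$ is adjacent to all of $A_j$.  Hence $W$ and the three paths induce a subgraph $H$, with $O(n)$ edges, in which the triple is still asteroidal.  Since $G$ is chordal, the neighbors of a vertex of $W$ on a path, if there are any, form a subpath containing the first vertex of $C_j$.  So each path splits into at most seven \emph{stretches}, in each of which all vertices have the same neighbors in $W$.  A vertex is \emph{inner} if its stretch has at least three vertices on each side of it.

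  Let $H'$ be an induced subgraph of $H$ that contains $W$ and a whole stretch.  We claim that if deleting all inner vertices of this stretch from $H'$ gives an interval graph, then so does deleting any one of them.  Put the others back one at a time, working from the two ends of the stretch.  At each step there are four consecutive vertices $w,y,x,x'$ of the stretch, with common neighborhood $W'$ in $W$, and we add $x'$ with neighborhood $W'\cup\{x\}$.  Before the step, $y$ lies in exactly two maximal cliques, $W'\cup\{w,y\}$ and $W'\cup\{y,x\}$, and $x$ lies only in the second.  These two are consecutive in a clique path.  Inserting $W'\cup\{x,x'\}$ next to the second, on the side away from the first, gives a clique path of the larger graph.  This proves the claim.

  Now, for each stretch in turn, delete all its inner vertices if the graph remains non-interval.  Then do the same with each non-inner vertex of $H$ individually.  This takes a bounded number of recognition tests on subgraphs of $H$, each in $O(n)$ time.  By the claim, and because the class of interval graphs is hereditary, the remaining graph is a minimal non-interval graph.
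\end{proof}

\section{Interval orderings with two sweeps}\label{sec:main}

Let us see what a second sweep has to do on the graph of Figure~\ref{fig:example}.  It starts with $10,8,3$ and then faces the snapshot $\{1,2,4,5,6,7\}$.  The only correct choices are $4$ and its neighbor $1$, because the other end of the snapshot must be kept for last in order to reach vertex~$9$.  It is natural to choose among the simplicial vertices $4$, $5$, and $7$, and the other two are wrong for different reasons.

Vertex $7$, which \lbfs$^+$ would take, is buried in the branch $\{6,7,9\}$, and this branch continues beyond the snapshot.  The block tree shows the difference: $4$ and $5$ are the last vertices of branches of the root, while $7$ is not.  The tree does not distinguish $4$ from $5$.  However, vertex $4$ misses vertex $2$, which leads to a branch that ends as late as $9$.  Vertex $5$ misses only vertex $1$ of the root, which leads no further than $4$.  Thus $4$ is the one that lies away from what is still to come.

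We turn these two observations into numbers.  For a vertex $a$ of a block $B$, let
\[
  f(a)=\max\{z_C\mid C\text{ is a branch of }B\text{ and }a\in N(C)\},
\]
with $f(a)=0$ if there is no such branch.  By Proposition~\ref{prop:tree}(iii), $f(a)=0$ exactly when $a$ is simplicial.  The \emph{base} $\beta(v)$ of a simplicial vertex $v\ne n$ is the lowest block $B$ with $v\in C_B$ and $v\ne z_B$.  The \emph{key} of $v$ is
\[
  \kappa(v)=\max\bigl(\{v\}\cup\{f(a)\mid a\in\beta(v)\setminus N[v]\}\bigr).
\]
The ranking puts simplicial vertices first.  Among them it prefers an earlier base, then a larger key, and then a later vertex.  Vertex $n$ is regarded as having a base earlier than every block.  The order of the non-simplicial vertices matters only for Corollary~\ref{cor:unit}.  The ranking and the whole algorithm are given in Figure~\ref{fig:rank}.

\begin{figure}[h]
  \centering
  \begin{minipage}{.88\textwidth}
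    \hrule\medskip
    Procedure $\textsc{rank}(G,\sigma)$.
    \begin{enumerate}[1.]\setlength{\itemsep}{0pt}
    \item name the vertices $1,\ldots,n$ by $\sigma$, and find the blocks and their parents;
    \item compute $z_B$ for every block $B$, and $f(a)$ for every vertex $a$;
    \item compute $\beta(v)$ and $\kappa(v)$ for every $v\ne n$ with $f(v)=0$;
    \item \textbf{return} the ordering that lists vertex $n$, then the vertices of step~3 in increasing lexicographic order of $(\min\beta(v),\,-\kappa(v),\,-v)$, and then the other vertices by nondecreasing degree.
    \end{enumerate}
    \hrule\medskip
    Input: a connected graph $G$.\\
    Output: whether $G$ is an interval graph.
    \begin{enumerate}[1.]\setlength{\itemsep}{0pt}
    \item $\sigma\leftarrow$ any \lbfs{} ordering of $G$;
    \item $\pi\leftarrow\lbfs(G,\textsc{rank}(G,\sigma))$;
    \item \textbf{return} ``yes'' if $\pi$ is an interval ordering, and ``no'' otherwise.
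    \end{enumerate}
    \hrule
  \end{minipage}
  \caption{The ranking and the two-sweep algorithm.}
  \label{fig:rank}
\end{figure}

In the example, $f(1)=4$, $f(2)=9$, and $f(3)=10$.  The vertices $9$, $4$, and $5$ have the root as their base, with keys $10$, $9$, and $5$, and vertex $7$ has base $\{6\}$.  We obtain
\[
  \rho=\langle10,9,4,5,7,8,1,2,6,3\rangle\qquad\text{and}\qquad\pi=\langle10,8,3,4,1,2,5,6,7,9\rangle .
\]
The ranking is far from an interval ordering; for instance, it begins with the two opposite ends of the representation.  It is correct only when restricted to the snapshots that the second sweep actually meets.

For the rest of this section $G$ is an interval graph.  We shall maintain a clique path that agrees with the second sweep so far, and rearrange it to accommodate each new choice.  Fix a clique path and a block $B$, and write $K=K_B$.  By Proposition~\ref{prop:tree}(ii), the cliques in the subtree of $B$ form a segment.  It is divided into smaller segments, the \emph{parts} of $B$: one consists of $K$ alone, and for each branch there is one consisting of the cliques that meet this branch.  So each branch lies entirely on one side of $K$.

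\begin{proposition}\label{prop:sides}
  Let $C$ be a branch of $B$.
  \begin{enumerate}[(i)]
  \item If a maximal clique $Q$ meets $C$ and a maximal clique $Q'$ does not, then $Q\cap Q'\subseteq N(C)\subseteq K$.
  \item If $v<v'$ lie in branches on the same side of $K$, then the trace of $v$ contains that of $v'$.
  \item A vertex of $K$ is in $U(C)$ if and only if it is in every maximal clique that meets $C$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Assertion (i) holds because $Q\subseteq C\cup N(C)$.  For (ii), the trace of a vertex is $K\cap Q$, where $Q$ is the clique nearest to $K$ that contains the vertex.  On one side of $K$ these sets form a chain under inclusion, so Lemma~\ref{lem:trace}(i) applies.  For (iii), every vertex of $C$ is adjacent to all of $U(C)$, by (ii).  If $Q$ meets $C$, then $Q\subseteq C\cup K$, so $Q\cup U(C)$ is a clique and $U(C)\subseteq Q$.  The converse holds because $N[z_C]$ is a maximal clique that meets $C$.
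\end{proof}

A \emph{$B$-segment} is a tied segment that is a union of parts of $B$, including $K$ and the part of at least one branch.  Let $L$ and $R$ be its left and right boundaries.  We have $L\subseteq K$ because the segment is tied, and $R\subseteq K$ because its last clique is $K$ or ends the part of a branch.  Also $L\subseteq U(C)$ for every branch $C$ in the segment.

A branch $C$ in the segment is \emph{forced} if $R\not\subseteq U(C)$.  A forced branch lies to the left of $K$, because $R$ is contained in all cliques from $K$ to the end of the segment.  The \emph{leader} of the segment is the forced branch with the latest last vertex.  If no branch is forced, it is the branch in the segment with the latest last vertex.

\begin{lemma}[The leader lemma]\label{lem:leader}
  Let $C$ be the leader of a $B$-segment with right boundary $R$.
  \begin{enumerate}[(i)]
  \item The segment can be rearranged so that it starts with the cliques that meet $C$.
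  \item If some branch in the segment has a later last vertex than $C$, then $R\cap B$ contains a vertex not adjacent to $z_C$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) We may assume that $C$ is to the left of $K$.  This is automatic if $C$ is forced.  Otherwise no branch is forced, so $R$ is contained in every clique of the segment by Proposition~\ref{prop:sides}(iii), and the segment may be reversed.

  Let $Q_a$ be the first clique of the segment.  If it does not meet $C$, then it meets a branch $C'$ further to the left.  Every vertex of $N(C')$ occurs both in the part of $C'$ and in $K$, hence throughout the part of $C$.  Thus $U(C')\subseteq N(C')\subseteq U(C)$, and if $C$ is forced, then so is $C'$.  In either case $z_{C'}<z_C$ by the choice of the leader.  Lemma~\ref{lem:trace}(ii) now gives $N(C)=U(C')\subseteq Q_a$.  Let $Q_c$ be the last clique that meets $C$.  The segment $Q_a,\ldots,Q_c$ is tied, and its right boundary is contained in $N(C)$.  We reverse it by Proposition~\ref{prop:reverse}.

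  (ii) Let $C'$ be a branch in the segment with $z_{C'}>z_C$.  Then $C$ is forced and $C'$ is not, so $L\cup R\subseteq U(C')$.  If $B$ has a parent, then the clique of the parent contains $A_B$ and lies outside the segment.  Hence $A_B\subseteq L\cup R\subseteq U(C')$, which also holds trivially for the root.  Since $z_C<z_{C'}$, Lemma~\ref{lem:trace}(i) shows that $A_B\subseteq U(C)$.  The nonempty set $R\setminus U(C)$ is therefore contained in $K\setminus A_B=B$.
\end{proof}

\begin{lemma}[The end lemma]\label{lem:end}
  If the cliques that meet $C_B$ form a tied segment, then this segment can be rearranged so that it starts with $N[z_B]$.
\end{lemma}
\begin{proof}
  We use induction on the size of $C_B$.  If $B$ has no branch, the segment consists of $K_B=N[z_B]$.  Otherwise it is a $B$-segment.  The clique after it, if any, does not meet $B$, so neither does its right boundary.  By Lemma~\ref{lem:leader}(ii), the leader is the branch that contains $z_B$.  Move this branch to the front by Lemma~\ref{lem:leader}(i).  Its cliques then form a tied segment, and the induction hypothesis applies.
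\end{proof}

We come to the main lemma.  In its statement, $S$ is the snapshot that a sweep meets after it has visited the first $i$ cliques.

\begin{lemma}[The selection lemma]\label{lem:select}
  Let $\langle Q_1,\ldots,Q_\ell\rangle$ be a clique path, let $0\le i<\ell$, and let $L=Q_i\cap Q_{i+1}$.  Let $j\le\ell$ be the largest index with $L\subseteq Q_j$, and let $s$ be the vertex of
  \[
    S=(Q_{i+1}\cup\cdots\cup Q_j)\setminus L
  \]
  that is first in $\rho=\textsc{rank}(G,\sigma)$.  If $j>i+1$, then $s$ is simplicial, and the segment $Q_{i+1},\ldots,Q_j$ can be rearranged so that it starts with $N[s]$.
\end{lemma}
\begin{proof}
  Let $B$ be the lowest block whose subtree contains the blocks of all of $Q_{i+1},\ldots,Q_j$, and let $K=K_B=Q_k$.  These cliques belong to at least two parts of $B$, and they all contain $L$.  Hence $L\subseteq K$ by Proposition~\ref{prop:sides}(i), and so $k\le j$.  No branch of $B$ meets both $Q_i$ and $Q_{i+1}$, since it would contain a vertex of $L$.  Thus $Q_{i+1}$ starts a part.  Let $b\le j$ be the largest index at which a part of $B$ ends.  Then $b\ge i+1$ and $b\ge k$.

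  We call a branch \emph{complete} if its part lies within $Q_{i+1},\ldots,Q_b$.  The part of any other branch either ends before $Q_{i+1}$ or starts after $Q_b$.  In the latter case it ends after $Q_j$, in a clique that does not contain $L$.  By Proposition~\ref{prop:sides}(iii),
  \begin{equation}\label{eq:outer}
    L\not\subseteq U(D)\quad\text{for every branch $D$ whose part starts after $Q_b$.}
  \end{equation}
  It follows that the last vertex of a branch is in $S$ if and only if the branch is complete.  A simplicial vertex $v\in S$ belongs to the block of its unique maximal clique, and hence to $C_B$.  So it is of one of three kinds.
  \begin{enumerate}[(a)]
  \item It is the last vertex of a complete branch.  Its base is $B$, unless $v=z_B$, in which case its base is earlier than $B$.
  \item It lies in $B$.  Its base is $B$, and its key is $v$ itself, which is earlier than all the branches.
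  \item It lies in a branch and is not the last vertex of that branch.  Its base is later than $B$.
  \end{enumerate}
  Since $\kappa(v)\ge v$ always, $\rho$ puts kind (a) before kind (b), and kind (b) before kind (c).

  Suppose first that no branch is complete.  Then $Q_{i+1}=K$.  The set $K\setminus Q_{i+2}$ is nonempty, and it is disjoint from $L$ because $j\ge i+2$.  Its vertices lie in no other maximal clique, so they are of kind~(b).  Therefore $s$ is of kind (b) and $N[s]=Q_{i+1}$, as required.

  From now on there is a complete branch, and so $s=z_C$ for a complete branch $C$.  It suffices to move the part of $C$ to the front of the segment, because Lemma~\ref{lem:end} then finishes the job.  If $k\le i$, then every vertex of $N(C)$ occurs both in $K$ and after $Q_i$, so $N(C)\subseteq L$.  In this case we reverse the segment from $Q_{i+1}$ to the last clique that meets $C$, which Proposition~\ref{prop:reverse} allows.

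  We are left with $k>i$.  Now $Q_{i+1},\ldots,Q_b$ is a $B$-segment; let $R$ be its right boundary and $z$ the last vertex of its leader.  By Lemma~\ref{lem:leader}(i), it remains to prove that $s=z$.  Let $t$ be the latest vertex of kind (a).  If $t\ne z_B$, then all vertices of kind (a) have base $B$, and we claim that every complete branch $C'$ satisfies
  \begin{equation}\label{eq:keys}
    \begin{aligned}
      \kappa(z_{C'})&\le t &&\text{if $C'$ is not forced,}\\
      \kappa(z_{C'})&\le\kappa(z)\ \text{ and }\ z_{C'}\le z &&\text{if $C'$ is forced.}
    \end{aligned}
  \end{equation}
  If $C'$ is not forced, then a vertex $a\in B\setminus N[z_{C'}]$ is in neither $L$ nor $R$.  All cliques containing $a$ therefore lie within $Q_{i+1},\ldots,Q_b$.  So every branch adjacent to $a$ is complete, and $f(a)\le t$.  Together with $z_{C'}\le t$, this gives the first line.  If $C'$ is forced, then so is the leader, and $z_{C'}\le z$.  Both branches are to the left of $K$.  By Proposition~\ref{prop:sides}(ii), $B\setminus N[z_{C'}]\subseteq B\setminus N[z]$, which gives the second line.

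  Suppose that $z=t$.  If $t=z_B$, then $z$ has a strictly earlier base than every other simplicial vertex of $S$.  Otherwise, by~\eqref{eq:keys} and $\kappa(z)\ge t$, it has the largest key among the vertices of kind~(a), and it wins all ties because it is the latest.  In both cases $s=z$.

  Finally, suppose that $z<t$.  Then the branch of $t$ is not forced, so the trace of $t$ contains $L\cup R$.  By Lemma~\ref{lem:leader}(ii), some $y\in R\cap B$ is not adjacent to $z$.  The clique $Q_{b+1}$ contains $y$, so it is in the subtree of $B$, and it starts the part of a branch $D$ with $y\in N(D)$.  Every vertex of $N(D)$ occurs both in $K$ and after $Q_b$, and thus $U(D)\subseteq N(D)\subseteq R$.  By~\eqref{eq:outer}, $U(D)$ misses a vertex of $L$.  The trace of $t$ therefore properly contains $U(D)$, and Lemma~\ref{lem:trace}(i) gives $t<z_D$.  In particular $t\ne z_B$, and
  \[
    \kappa(z)\ge f(y)\ge z_D>t .
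  \]
  By~\eqref{eq:keys}, $z$ is ranked before the last vertex of every other complete branch.  Hence $s=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\pi=\lbfs(G,\rho)$.  We show by induction on $i$ that there is a clique path $\langle Q_1,\ldots,Q_\ell\rangle$ such that $\pi$ begins with $Q_1,Q_2\setminus Q_1,\ldots,Q_i\setminus Q_{i-1}$, each set listed in the order of $\rho$.  For $i=0$ any clique path will do.

  Suppose that this holds for some $i<\ell$, and define $L$, $j$, $S$, and $s$ as in Lemma~\ref{lem:select}.  After $Q_1\cup\cdots\cup Q_i$ has been visited, an unvisited vertex whose first clique is $Q_h$ has label $Q_i\cap Q_h$.  This is a subset of $L$, and it equals $L$ exactly when $h\le j$.  So the snapshot is $S$, and the sweep chooses $s$.  If $j=i+1$, then $S=Q_{i+1}\setminus Q_i$ is a clique, and it is visited next in the order of $\rho$.  Otherwise, Lemma~\ref{lem:select} lets us assume that $Q_{i+1}=N[s]$, without changing $Q_1,\ldots,Q_i$.  After $s$, the remaining vertices of $Q_{i+1}\setminus Q_i$, if any, are exactly those with the largest label $L\cup\{s\}$.  They form a clique and are visited next in the order of $\rho$.  This completes the induction.

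  For $i=\ell$ we conclude that $\pi$ is consistent with a clique path, and hence an interval ordering.  The running time is established in Section~\ref{sec:impl}.
\end{proof}

An \emph{umbrella ordering} is an interval ordering whose reversal is also an interval ordering.  The graphs that have one are exactly the unit interval graphs~\cite{looges}.  Like the algorithm of Li and Wu, ours recognizes them at no extra cost.

\begin{corollary}\label{cor:unit}
  If $G$ is a unit interval graph, then $\pi$ is an umbrella ordering.
\end{corollary}
\begin{proof}
  Take the clique path from the last proof, and let $\lp{v}$ and $\rp{v}$ be the indices of the first and last cliques containing $v$.  Suppose that $\rp{v}<\rp{u}$; we show that $v$ precedes $u$ in $\pi$.  This is clear if $\lp{v}<\lp{u}$.  If $\lp{v}=\lp{u}$, then $u$ is not simplicial and $N[v]\subsetneq N[u]$, so $v$ precedes $u$ in $\rho$, and hence in $\pi$.  If $\lp{v}>\lp{u}$, then $u$ has three pairwise nonadjacent neighbors: $v$, a vertex $x$ with $\rp{x}=\lp{v}-1$, and a vertex $y$ with $\lp{y}=\rp{v}+1$.  This is impossible with unit intervals.  Thus the reversal of $\pi$ is consistent with the reversed clique path.
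\end{proof}

Lastly, the first sweep cannot simply be omitted, because a single sweep would have to be right from its very first vertex.  The following observation is in the spirit of the more elaborate lower bounds of~\cite{clw}, and we include it for completeness.

\begin{proposition}\label{prop:one}
  Let $n=4k+4$ with $k\ge1$.  Suppose that a deterministic algorithm is given the degrees of all vertices of an interval graph, and always names a vertex that starts some interval ordering.  Then it reads at least $k/2$ adjacency lists on some connected interval graph with $n$ vertices.
\end{proposition}
\begin{proof}
  Attach leaves to a path $x_{-k},\ldots,x_k$ so that every $x_i$ has degree three.  This tree is an interval graph on $n$ vertices.  Say that $x_i$ and its leaves have level $|i|$.  Every interval ordering starts at level $k$.  Otherwise some $x_i$ with $|i|<k$ is first, or is second after its leaf, and then $N[x_i]$ is an initial piece of the ordering.  The earlier of $x_{i-1}$ and $x_{i+1}$ has a neighbor after this piece, so it is adjacent to the later one, which is absurd.

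  An adversary announces the degrees and assigns names to positions in the tree on demand.  After $q$ lists have been read, all occupied positions have level less than $2q$.  If the next requested name has no position yet, it is put at a position of level $2q$ with the right degree.  The free positions adjacent to the requested name are then filled with unused names of the right degrees, and the list is reported.  If the algorithm stops after $q<k/2$ lists, its answer has, or can be given, a position of level at most $2q<k$.  The answer is then wrong.
\end{proof}

\section{Implementation and concluding remarks}\label{sec:impl}

Both sweeps take linear time by partition refinement~\cite{habib}.  For the second, the vertices and the adjacency lists are initially sorted by $\rho$, exactly as for \lbfs$^+$.  Whether $\pi$ is an interval ordering can be checked in linear time~\cite[Section~2]{cao}.

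It remains to implement the ranking.  In a chordal graph, a vertex $v>1$ fails to be a head if and only if $\max N^-(v)=v-1$ and $|N^-(v)|=|N^-(v-1)|+1$.  So the blocks and their parents are determined by the last element and the size of each label in the first sweep.  One backward pass over the blocks gives all the values $z_B$, and a bucket sort orders the children of every block by these values.  The bases follow.  A simplicial vertex $v\in B$ with $v\ne z_B$ has base $B$, and if $B'$ is a child of $B$ with $z_{B'}\ne z_B$, then $z_{B'}$ has base $B$.

To compute $f$, we scan $A_{B'}$ for every block $B'$ other than the root, and offer the value $z_{B'}$ to those of its vertices that lie in the parent block.  One more bucket sort lists the vertices of every block by decreasing $f$.  To compute $\kappa(v)$, we mark $N[v]$ and read the list of $\beta(v)$ up to its first unmarked vertex, in $O(|N[v]|)$ time.  The final ordering is obtained by radix sort.  The total time is $O(n+m)$.  No preliminary test for chordality is needed.  On an arbitrary connected graph the same computation returns some ranking, and if the graph is not an interval graph, then $\pi$ fails the final check whatever the ranking is.  This completes the proof of Theorem~\ref{thm:main}.

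We close with two questions.  The values $z_B$ are the only source of long-range information in the ranking.  They cost just $O(n)$ time, but can they be replaced by data as simple as the last neighbor of each vertex?  Second, our proofs use the first sweep only through the block tree and the trace lemma.  Maximum cardinality search~\cite{tarjan} also yields a clique tree, but it need not satisfy the trace lemma.  Is there an equally short ranking that works when the first sweep is a maximum cardinality search?

\end{document}
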